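\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\La}{\Lambda}
\newcommand{\Afd}{\mathrm{Afd}_k}
\newcommand{\tr}{\mathrm t_0}
\newcommand{\hxi}{\hat\xi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
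\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Artin approximation and representability]{Artin approximation and representability in derived analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a representability theorem for derived complex analytic and rigid analytic stacks. It does not assume that the truncation or the diagonal is representable, nor that convergent versal families exist. A truncated moduli functor with a deformation theory is a derived analytic stack if and only if, for the functor and for its iterated isomorphism stacks, every formal family over an analytic germ agrees to first order with a convergent one. This converse to Artin's approximation theorem holds over a field $k$ exactly when $k$ has characteristic zero or $[k:k^p]$ is finite. Over every $k$, we characterize derived analytic stacks by an analytic form of Lurie's integrability condition.
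\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Artin \cite{Ar74} and Lurie \cite{Lur} recognize an algebraic stack from its functor of points. Porta and Yu \cite[Theorem 7.1]{PY} proved an analytic counterpart, over $\C$ and over non-archimedean fields. Let us say that a stack $F$ on derived analytic spaces \emph{has a deformation theory} if it is compatible with Postnikov towers and has a global analytic cotangent complex. Their theorem states that $F$ is $n$-geometric if and only if it has a deformation theory and its truncation $\tr F$ is $n$-geometric.

The underived moduli problem must therefore be solved beforehand. The same is true in Savage's extension to other geometric contexts \cite{Sav}. For the underived problem, there are the criteria of Bingener \cite{Bin} over $\C$ (see also Flenner \cite{Fle}), and a recent criterion of Mikami \cite{Mik} for rigid analytic $1$-stacks with representable diagonal. In these, the existence of convergent formally versal families is a hypothesis.

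In this paper we replace all such hypotheses by conditions on the values of $F$ on local rings. For the local ring $A$ of an analytic germ, let $F(A)$ be the stalk of $F$. We call $F$ \emph{approximable} if, for every such $A$ and every formal family $\hxi\in\lim_jF(A/\fm^j)$, some $\xi\in F(A)$ agrees with $\hxi$ modulo $\fm^2$. Over $\C$, this says that the Kodaira--Spencer map of a formal family is also that of a convergent family on the same base. We call $F$ \emph{integrable} if, for a complete local ring $R$, the space $\lim_jF(R/\fm^j)$ is the colimit of the spaces $F(B)$ over the analytic subalgebras $B\subset R$. Precise definitions are in Section~\ref{sec:basic}.

We say that $F$ is \emph{truncated} if $\tr F$ is $n$-truncated for some $n$. We write $\cI(F)$ for the smallest class of stacks that contains $F$ and that, along with $G$, contains the isomorphism stacks $U\times_GV$ for all underived affinoid (resp.\ Stein) spaces $U,V$ over $G$.

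\begin{thm}[Representability, cf.\ Theorem \ref{thm:main} and Proposition \ref{prop:counter}]\label{thm:intro}
Let $F$ be a stack on derived $k$-analytic spaces. Consider the following conditions:
\begin{enumerate}
\item $F$ is a derived analytic stack;
\item $F$ is truncated, has a deformation theory, and is integrable;
\item $F$ is truncated, has a deformation theory, and every stack in $\cI(F)$ is approximable.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(1)$ holds for all $F$ if and only if $k$ has characteristic zero, or has characteristic $p$ and $[k:k^p]<\infty$.
\end{thm}

Thus the three conditions are equivalent over $\C$, over all complete extensions of $\mathbb Q_p$, over all perfect fields and over $\mathbb F_q((t))$. In the proof we construct an atlas of $\tr F$, and use \cite{PY} to pass to $F$.

The equivalence of (1) and (2) follows Artin's method of algebraization \cite{Ar69}, in the form given by Conrad and de Jong \cite{CdJ}. The implication $(1)\Rightarrow(3)$ is a form of Artin's approximation theorem \cite{Ar68}. The main point is the converse. Its difficulty is that the base $R$ of a formal versal family is just a complete local ring. Such a ring need not be the completion of any analytic germ, so condition (3) cannot be applied to it. We show that $R$ is forced to converge.

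\begin{thm}[Convergence, cf.\ Theorem \ref{thm:conv}]
Suppose that $k$ has characteristic zero. An approximable stack with a deformation theory has a convergent formally versal family at every point.
\end{thm}

Here is the idea. We filter $\Spec R$ by closed subsets $Z_1\subset Z_2\subset\cdots$ with smooth differences. Suppose that the versal family converges on $Z_{i-1}$. Using the cotangent complex, we show that it converges on all infinitesimal neighborhoods of $Z_{i-1}$ (Section~\ref{sec:versal}). Since $Z_i$ is smooth away from $Z_{i-1}$, a finite determinacy argument in the style of Tougeron, Hironaka and Elkik \cite{Elk} shows that $Z_i$ is the completion of an analytic germ. (Kosarew \cite{Kos} has used other analytification theorems for formal spaces to prove convergence of versal deformations.) We can now approximate the family on $Z_i$, but doing so moves the embedding $Z_i\to\Spec R$.

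Two constructions control this motion. First, we choose strata of Thom--Boardman type \cite{Boa}, modified by Frobenius in characteristic $p$, and show that they are images of \emph{open} subsets of jet schemes (Section~\ref{sec:jets}). Hence a suitable nilpotent thickening of $Z_i$ cannot be moved off $Z_i$ by a small perturbation. Second, we pinch the source so that a first-order approximation is automatically a small perturbation, up to an automorphism of $R$ (Section~\ref{sec:conv}).

Section~\ref{sec:rep} completes the proof. It also shows that in (3) one can neither omit the isomorphism stacks, nor restrict to irreducible germs, nor restrict to classical points.

\medskip\noindent\textbf{Notations and terminology.}
The field $k$ is $\C$ or a complete non-archimedean field with nontrivial valuation. As in \cite{PY}, $\Afd$ is the category of Stein or affinoid spaces, and a stack is a hypercomplete \'etale sheaf of spaces on its derived version $\mathrm{dAfd}_k$. We refer to \cite[\S7]{PY} for geometric stacks, compatibility with Postnikov towers and the analytic cotangent complex, which we denote by $\bL$. Indexing is homological. The maximal ideal of any local ring is denoted by $\fm$. A field $\La$ is \emph{$F$-finite} if it has characteristic $p>0$ and $[\La:\La^p]<\infty$.

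\section{Basic notions of local analytic geometry}\label{sec:basic}

This section sets up a local theory that treats complex points and all adic points in the same way. We use the following results from commutative algebra. In the first three, $A$ is an excellent henselian local ring and $\fa$ is a proper ideal.
\begin{enumerate}
\item[(C1)] A solution in the $\fa$-adic completion of $A$ of a finite polynomial system over $A$ is an $\fa$-adic limit of solutions in $A$ (\cite{Pop}, \cite[Tag 0AH5]{Sta}).
\item[(C2)] If $A$ is a domain, so is $\hat A$ \cite[IV, 18.9.2]{EGA}.
\item[(C3)] The $\fa$-adic completion of $A$ is again excellent and henselian \cite{Rot}.
\item[(C4)] Let $R$ be a complete noetherian local ring and $f\in R[[y_1,\dots,y_n]]^m$. For every $N$ there is an $N'$ such that every solution $y\in\fm^{\oplus n}$ of $f\equiv0\bmod\fm^{N'}$ is congruent modulo $\fm^N$ to a solution of $f=0$ (\cite{PP}, \cite[\S7]{DL}).
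\end{enumerate}

\subsection{Germs}
Let $X\in\Afd$. Over $\C$, points have their usual meaning, and neighborhoods are open and Stein. In the non-archimedean case, a \emph{point} is a morphism $x\colon\Spa(C,C^+)\to X$, where $C$ is a complete algebraically closed field and $C^+$ is an open bounded valuation subring. A \emph{neighborhood} of $x$ is an \'etale morphism $U\to X$ in $\Afd$ with a lift of $x$.

A \emph{germ} is a pair $(X,x)$, viewed as the pro-object of its neighborhoods. Morphisms of germs preserve the base points. We put $\cO_{X,x}=\colim_U\cO(U)$ and $F(X,x)=\colim_UF(U)$.

We recall two standard facts (see \cite[\S\S2.1, 2.5, 2.6]{Hub} in the non-archimedean case). A family of \'etale morphisms is a covering if and only if every point lifts to one of its members. If $Y\to X$ is finite, then every neighborhood of a point above $x$ is refined by an open and closed subspace of some $Y\times_XU$. By the second fact and the next lemma, germs finite over $(X,x)$ correspond to finite local $\cO_{X,x}$-algebras.

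\begin{lem}\label{lem:germs}
Let $(X,x)$ be a germ and $A=\cO_{X,x}$.
\begin{enumerate}
\item $A$ is an excellent strictly henselian local ring.
\item Let $(X,x)\to(S,s)$ be a morphism and $t_1,\dots,t_n\in\fm$. If the germ $V(t)$ is finite over $(S,s)$, then $(X,x)\to(S\times\bA^n,(s,0))$ is finite.
\item There is a morphism to a smooth germ $(S,s)$ such that $\cO_{S,s}$ is a field and $V(\fm)$ is finite over $(S,s)$. If $k$ is $F$-finite, so is $\cO_{S,s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\C$ this is classical, with $S$ a point. In the non-archimedean case the statements are known to experts (the kind of argument used for (1) is attributed to Temkin), and we include a proof.

(1) An \'etale $\cO(U)$-algebra with a point above $x$ has a section on a smaller neighborhood, so $A$ is strictly henselian. Write $A=\colim A_U$, where $A_U$ is the localization of $\cO(U)$ at $\fp_U=\ker(\cO(U)\to C)$. Affinoid algebras are excellent \cite{Kie}, and a formally smooth local homomorphism of noetherian local rings with excellent source is regular \cite{And}. Applying this at maximal ideals shows that the transition maps are regular.

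Choose $U$ such that $e=\dim V(\fp_U)$ is minimal, and consider only neighborhoods $U'$ over $U$. Then $\fp_{U'}$ is minimal over $\fp_U\cO(U')$, so the closed fibers of the transition maps are separable field extensions. By \cite[$0_{\rm III}$, 10.3.1.3]{EGA}, $A$ is noetherian and flat over each $A_{U'}$. The map $A_{U'}\to\hat A$ is formally smooth, hence regular. Each prime of $A$, and each finite extension of its residue field, comes by base change from some $A_{U'}$. So $A\to\hat A$ is regular, and the henselian ring $A$ is excellent.

(2) Choose affinoid representatives with $V(t)$ finite over $S$, and power-bounded topological generators $y_j$ of $\cO(X)$. There are monic polynomials $\mu_j$ over $\cO(S)^\circ$ with $\mu_j(y_j)\in(t)$. These elements are topologically nilpotent on $\{|t|\le\varepsilon\}$ for small $\varepsilon\in|k^\times|$. Hence this domain is finite over the product of $S$ with the polydisk of radius $\varepsilon$ \cite[\S6.3]{BGR}.

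(3) Take a Noether normalization $V(\fp_U)\to S=\bD^e$. After shrinking $U$, it extends to $U\to S$. Let $S'$ be a connected neighborhood of the image $s$ of $x$. A nonzero function on $S'$ vanishing at $s$ would cut out a subspace of $V(\fp_U)\times_SS'$ of dimension less than $e$ containing $x$. This contradicts the choice of $e$, so $\cO_{S,s}$ is a field. If $k$ is $F$-finite, every $\cO(S')$ is generated over its $p$-th powers by $k$ and the $e$ coordinates.
\end{proof}

\subsection{Analytic algebras}
A \emph{base} is a germ $S$ whose local ring is a field $\La$. This field is separably closed. Over $\C$, the only base is the point. Let $\La\{t_1,\dots,t_n\}$ be the local ring of $S\times\bA^n$ at $(s,0)$. Its completion is $\La[[t]]$.

An \emph{analytic $\La$-algebra} is a local $\La$-algebra that is finite over some $\La\{t\}$. A \emph{complete $\La$-algebra} is a complete noetherian local $\La$-algebra with residue field finite over $\La$. For $A$ of either kind, homomorphisms $\La\{t\}\to A$ correspond to tuples in $\fm$; uniqueness follows from Krull's intersection theorem. Consequently, analytic $\La$-algebras are anti-equivalent to a full subcategory of germs over $S$, and we write $F(A)$ for the value of a stack on the corresponding germ. They have the following properties.
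\begin{enumerate}
\item[(A1)] Every germ arises in this way from a smooth base, by Lemma~\ref{lem:germs}(2) and (3).
\item[(A2)] A homomorphism of analytic algebras that is surjective on completions is surjective, by Lemma~\ref{lem:germs}(2) and Nakayama's lemma.
\item[(A3)] If $B$ is analytic and $C,C'$ are artinian analytic, then any fiber product $B\times_CC'$ is analytic. Indeed, it is finite over $\La\{t\}$, where $t$ generates a high power of $\fm_B$.
\item[(A4)] The analytic subalgebras $B$ of a complete algebra $R$ form a directed family with union $R$. If $E$ is a finite local $\La$-algebra, the algebras $B\otimes_\La E$ are cofinal among the analytic subalgebras of $R\otimes_\La E$.
\end{enumerate}
To see (A4), let $y_1,\dots,y_n\in R$, and choose monic polynomials $\mu_i$ over $\La$ with $t_i=\mu_i(y_i)\in\fm$. The image of $\La\{t\}$ and the $y_i$ generate an analytic subalgebra. Moreover, an analytic subalgebra finite over some $\La\{t'\}$ lies in any other that contains $t'$ and a finite set of module generators.

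\begin{lem}[Conrad--de Jong]\label{lem:CdJ}
Let $B\to R$ be a homomorphism from an analytic algebra to a complete algebra, with $\hat B\to R$ surjective. For every $N$, there is a quotient $A$ of $B$ with the same Hilbert function as $R$, such that $A/\fm^N=R/\fm^N$ as quotients of $B$.
\end{lem}

\begin{proof}
Choose an exact sequence $\hat B^l\xrightarrow{r}\hat B^m\xrightarrow{f}\hat B\to R\to0$. By (C1), we can approximate $(f,r)$ by matrices $(f',r')$ over $B$ with $f'r'=0$. For a sufficiently close approximation, the cokernels of $f$ and $f'$ have the same associated graded module (\cite[\S3]{CdJ}, \cite[Tag 07VF]{Sta}). Take $A=B/(f')$.
\end{proof}

\begin{defin}
For a complete $\La$-algebra $R$, put
\[\overline F(R)=\colim_{B\subset R\text{ analytic}}F(B),\qquad \hat F(R)=\lim_jF(R/\fm^j).\]
A stack $F$ is \emph{integrable} if $\overline F(R)\to\hat F(R)$ is an equivalence for all bases and all $R$. It is \emph{approximable} if, for all bases and all analytic algebras $A$, the spaces $F(A)$ and $\hat F(\hat A)$ have the same image in $\pi_0F(A/\fm^2)$.
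\end{defin}

Both conditions depend only on $\tr F$.

\section{Versal families}\label{sec:versal}

The aim of this section is to show that convergence of a versal family spreads from a closed subscheme to its infinitesimal neighborhoods. Fix a base $S$ with field $\La$, a finite extension $\kappa$ of $\La$, a functor $F$ from analytic $\La$-algebras to spaces, and a point $z\in F(\kappa)$.

\subsection{Convergent families}
For $A$ with residue field $\kappa$, let $F_z(A)$ be the fiber of $F(A)\to F(\kappa)$ over $z$. A \emph{family} is a pair $(A,\xi)$ with $\xi\in F_z(A)$. A morphism $(A,\xi)\to(A',\xi')$ is a homomorphism $\phi\colon A\to A'$ with a homotopy class of paths from $\phi_*\xi$ to $\xi'$.

A \emph{formal family} is a pair $(R,\hxi)$ with $R$ complete and $\hxi\in\lim_jF_z(R/\fm^j)$. Morphisms are compatible systems of morphisms modulo $\fm^j$. A formal family is \emph{convergent} if it is isomorphic to the completion $(A,\xi)^\wedge$ of a family. It is \emph{versal} if morphisms out of it lift along all surjections of artinian families.

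\begin{lem}\label{lem:recog}
A versal family $(R,\hxi)$ is convergent in each of the following cases:
\begin{enumerate}
\item $\hxi$ comes from $\overline F(R)$;
\item $F$ is approximable and $R$ is the completion of an analytic algebra.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases there is a family $(A,\xi)$ that agrees with $(R,\hxi)$ modulo $\fm^2$ and has the same Hilbert function. In case (2) this is the definition. In case (1), $\hxi$ comes from some $B\subset R$. Enlarge $B$ until $\hat B\to R$ is surjective, and apply Lemma~\ref{lem:CdJ}.

By versality, the isomorphism modulo $\fm^2$ lifts to a morphism $(R,\hxi)\to(A,\xi)^\wedge$. It is surjective, and comparing lengths modulo $\fm^j$ shows that it is bijective.
\end{proof}

\subsection{Square-zero extensions}
From now on, $F$ is a stack with a deformation theory. If a family $(A,\xi)$ is represented by $X\to F\times S$, let $L_\xi$ be the stalk of
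\[\bL_{X/F\times S}=\operatorname{cofib}(\xi^*\bL_F\to\bL_{X/S}).\]
It is bounded below, with finitely generated homology. An \emph{extension} of $(A,\xi)$ by a finite module $M$ is a surjection $(A',\xi')\to(A,\xi)$ with square-zero kernel identified with $M$.

\begin{lem}\label{lem:ext}
\begin{enumerate}
\item The extensions of $(A,\xi)$ by $M$ are classified by $\Ext^1_A(L_\xi,M)$, functorially in $M$. The split extension has class zero.
\item Let $C'\to C$ be a surjection of artinian analytic algebras and $B\to C$ any homomorphism of analytic algebras, with arbitrary residue fields. Then $F(B\times_CC')\simeq F(B)\times_{F(C)}F(C')$.
\item Let $M$ have finite length. Every extension of $(A,\xi)^\wedge$ by $M$ is the completion of an extension of $(A,\xi)$. An extension of $(A,\xi)$ by $M$ splits if its completion does.
\end{enumerate}
\end{lem}

\begin{proof}
The square-zero extensions of $X$ by $M$ over $S$ are classified by the space of maps $d\colon\bL_{X/S}\to M[1]$ \cite[\S5.5 and the proof of Proposition 6.1]{PY}. As $F$ is infinitesimally cartesian, the prolongations of $\xi$ to the extension defined by $d$ form the space of null-homotopies of
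\begin{equation}\label{eq:obs}
\xi^*\bL_F\longrightarrow\bL_{X/S}\xrightarrow{\ d\ }M[1].
\end{equation}
So the pairs consisting of an extension and a prolongation form the space $\Map(\bL_{X/F\times S},M[1])$. Passing to stalks gives (1).

For (2), we may assume that the kernel $M$ of $C'\to C$ has square zero. The extension $B\times_CC'\to B$ is defined by the restriction of the derivation defining $C'\to C$. Since $\bL_F$ commutes with pullback, \eqref{eq:obs} identifies the fibers of $F(B\times_CC')\to F(B)$ with those of $F(C')\to F(C)$.

For (3), let $R'\to\hat A$ be an extension by $M$. For large $j$ we have $M\cap\fm^j=0$, and $R'$ is the completion of $A'=A\times_{A/\fm^j}R'/\fm^j$. By (2), prolonging $\xi$ to $A'$ is equivalent to prolonging it from $A/\fm^i$ to $R'/\fm^i$, for any $i\ge j$. This proves the first assertion. Every extension $A'$ of $A$ by $M$ is such a fiber product. A formal splitting gives $(A,\xi)\to(A'/\fm^j,\xi')$, which glues with the identity of $(A,\xi)$ to a splitting.
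\end{proof}

By part (2), the fundamental groupoids of the spaces $F_z(C)$, for $C$ artinian, satisfy the Rim--Schlessinger conditions (S1) and (S2). The tangent space $\Ext^0(z^*\bL_F,\kappa)$ is finite dimensional. Hence there is a \emph{minimal} versal family, unique up to isomorphism; all its endomorphisms are surjective \cite[Tags 06IW, 06T4, 06T5]{Sta}. When $\kappa=\La$, a versal family is minimal if and only if it induces a bijection on tangent spaces.

Morphisms out of a versal family also lift along surjections $R'\to R''$ of formal families. This follows by induction on $j$, using part (2) and the surjections $R'/\fm^{j+1}\to R'/\fm^j\times_{R''/\fm^j}R''/\fm^{j+1}$. Together with parts (1) and (3), this gives
\begin{equation}\label{eq:vanish}
\Ext^1_A(L_\xi,\kappa)=0\quad\text{whenever $(A,\xi)^\wedge$ is versal.}
\end{equation}

\subsection{Infinitesimal neighborhoods}

\begin{prop}\label{prop:thick}
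Let $(R,\hxi)$ be a minimal versal family and $J\subset\fm$ an ideal. Suppose that $(R/J,\hxi)\simeq(A,\xi)^\wedge$. Then $(R/J^2,\hxi)\to(R/J,\hxi)$ is the completion of an extension of $(A,\xi)$.
\end{prop}

\begin{proof}
Represent $L_\xi$ by a minimal complex $E_\bullet$ of finite free modules, and put $M=\operatorname{coker}(E_2\to E_1)$. Let $(A',\xi')$ be the extension given by the tautological map $L_\xi\to M[1]$. The induced map
\[\Hom(M,N)\longrightarrow\Ext^1(L_\xi,N)\]
is surjective for all $N$, and it is bijective for $N=\kappa$ because $E_\bullet$ is minimal. Versality gives $\rho\colon(R,\hxi)\to(A',\xi')^\wedge$ over $(A,\xi)^\wedge$. It suffices to show that the induced map $J/J^2\to\hat M$ is bijective.

If it is not surjective, some nonzero $\lambda\colon M\to\kappa$ kills its image. Then $\rho$ induces a formal splitting of the pushout of $(A',\xi')$ along $\lambda$. By Lemma~\ref{lem:ext}, the class of $\lambda$ in $\Ext^1(L_\xi,\kappa)$ is zero, which is a contradiction.

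For injectivity, fix $j$ and put $N=J/(J^2+\fm^jJ)$ and $R_N=R/(J^2+\fm^jJ)$. By Lemma~\ref{lem:ext}(3), $(R_N,\hxi)$ is the completion of the pushout of $(A',\xi')$ along some $\mu\colon M\to N$. The composite
\[(R,\hxi)\xrightarrow{\ \rho\ }(A',\xi')^\wedge\longrightarrow(R_N,\hxi)\]
lifts to an endomorphism of $(R,\hxi)$, so it is surjective by minimality. It commutes with the projections to $R/J$, so $\mu$ is surjective. Thus the length of $M/\fm^jM$ is at least that of $N$. It follows that the surjection $J/J^2\to\hat M$ is bijective modulo $\fm^j$ for every $j$.
\end{proof}

\section{Stratification by jets}\label{sec:jets}

In this section we stratify a formal germ by smooth subschemes that are detected by open conditions on jets. Let $\La$ be a separably closed field and $\cP=\La[[x_1,\dots,x_n]]$. By a subscheme we mean a locally closed subscheme of $\Spec\cP$.

For a subscheme $W$ with ideal $I$, let $\Omega_W$ be the quotient of $\bigoplus_i\cO_W\,dx_i$ by the differentials of the sections of $I$. We call $W$ \emph{smooth} if $I$ is locally generated by functions with pointwise linearly independent differentials. A smooth subscheme is regular.

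A \emph{test algebra} is an artinian quotient $T=\La[s_1,\dots,s_m]/\fb$ by a proper monomial ideal. We denote its maximal ideal by $T_+$. A \emph{$T$-jet} with values in a $\La$-algebra $K$ is a homomorphism of the form
\[\cP\to K\otimes_\La T,\qquad f\mapsto\sum_\alpha\phi(\partial^{[\alpha]}f)\,h^\alpha.\]
Here $\phi\colon\cP\to K$ is a $\La$-homomorphism, called the \emph{center}, $h\in(K\otimes T_+)^n$, and the $\partial^{[\alpha]}$ are the Hasse derivatives. The jets that factor through $W$ are the points of a scheme $\Jet_TW$, which is affine and of finite type over $W$. If $K$ is a complete algebra, every $\La$-homomorphism $\cP\to K\otimes T$ is a jet, by Taylor's formula. By the chain rule, all these notions are invariant under automorphisms of $\cP$.

\begin{defin}
A subscheme $W'\subset W$ is \emph{visible} in $W$ if for every test algebra $T$ there are a surjection of test algebras $T^+\to T$ and an open subset $O\subset\Jet_{T^+}W$ with the following property. For every field $K\supset\La$, the image of $O(K)$ in $(\Jet_TW)(K)$ is $(\Jet_TW')(K)$.
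\end{defin}

\begin{lem}\label{lem:visible}
\begin{enumerate}
\item Visibility is transitive.
\item The Fitting stratum $W_r$, on which $\Omega_W$ becomes locally free of rank $r$, is visible in $W$.
\item In characteristic $p$, let $W'\subset W$ be a closed subscheme defined by functions whose $p$-th powers vanish on $W$. Suppose that the ideal of $W$ is locally generated by functions $g_i$ with independent differentials and by $p$-th powers $f_j^p$, where the $f_j$ vanish on $W'$. Then $W'$ is visible in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $W''\subset W'\subset W$. Given $T$, choose $O'\subset\Jet_{T^+}W'$ for $W''$. Given $T^+$, choose $O\subset\Jet_{T^{++}}W$ for $W'$. The preimage of $O'$ in $O$ is open and has the required property.

(2) Put $T^+=T[\epsilon_1,\dots,\epsilon_r]/(\epsilon)^2$. A $T^+$-jet of $W$ consists of a $T$-jet $\gamma$ and a linear map $\gamma^*\Omega_W\to(K\otimes T)^r$. Let $O$ be the open set where this map is surjective and the fiber of $\Omega_W$ at the center has dimension at most $r$. Then $\gamma$ lifts to $O(K)$ if and only if $\gamma^*\Omega_W$ is free of rank $r$.

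(3) Put $T^+=\La[s]/\fb^{[p]}$, where $\fb^{[p]}$ is generated by the $p$-th powers of the monomials in $\fb$, and take $O=\Jet_{T^+}W$. An element of $K\otimes T^+$ vanishes in $K\otimes T$ if and only if its $p$-th power is zero. Hence a $T^+$-jet of $W$ restricts to a $T$-jet of $W'$.

Conversely, take a $T$-jet of $W'$. The Taylor series of the $g_i$ at its center are part of a coordinate system of $K[[h]]$. So it lifts to a $T^+$-jet killing the $g_i$. This lift kills the $f_j^p$ as well.
\end{proof}

\begin{prop}\label{prop:strat}
Suppose that $\La$ has characteristic zero or is $F$-finite. Let $R$ be a nonzero quotient of $\cP$. After a finite extension of $\La$, there are closed subsets
\[\emptyset=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_l=\Spec R\]
such that each $Z_i\setminus Z_{i-1}$, with its reduced structure, is smooth and visible in $\Spec R$.
\end{prop}

\begin{proof}
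Let $\widetilde\cP$ be the union of the rings $\La'[[x]]$ over the finite extensions $\La'$ of $\La$. It is noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. In characteristic zero it equals $\cP$. In characteristic $p$, the $F$-finiteness of $\La$ implies that $x_1,\dots,x_n$ is a $p$-basis of $\widetilde\cP$. We construct the strata in $\Spec\widetilde\cP$ by finitely many operations as in Lemma~\ref{lem:visible}(2) and (3). These involve finitely many ideals, open sets and generators, so the construction descends to some $\La'[[x]]$ by faithful flatness.

Suppose first that $\Omega_W$ is locally free. Let $I$ be the ideal of $W$ at a point $\fp$. We can choose $g_1,\dots,g_c\in I$ whose differentials are independent and generate those of all elements of $I$, modulo $I$. After renumbering, $dg_1,\dots,dg_c,dx_1,\dots,dx_r$ is a basis at $\fp$. Let $D_1,\dots,D_r$ be the vector fields with $D_ig_j=0$ and $D_ix_j=\delta_{ij}$ for $j\le r$. They preserve $I$.

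In characteristic zero, Nagata's Jacobian criterion \cite[\S30]{Mat} shows that suitable linear combinations of the $D_i$ are dual to a regular system of parameters of $\cP_\fp/(g)$. Given a nonzero non-unit of this ring, one of them lowers its order. So the stable proper ideal $I/(g)$ is zero, and $W$ is smooth.

In characteristic $p$, the elements $g_1,\dots,g_c,x_1,\dots,x_r$ form a $p$-basis at $\fp$. Write $f\in I$ as $\sum_\beta f_\beta x_1^{\beta_1}\cdots x_r^{\beta_r}$, with $0\le\beta_i<p$ and $f_\beta\in\widetilde\cP_\fp^{\,p}[g]$. Applying the $D_i$ shows that every $f_\beta$ lies in $I$. Each $f_\beta$ is a $p$-th power modulo $(g)$, so $I$ is generated by $g$ and by $p$-th powers. If $W$ is reduced, this gives $I=(g)+I^2$, and $W$ is smooth by Nakayama's lemma. Otherwise, the ideal $\{a\in\cO_W:a^p=0\}$ defines a subscheme $W'\subsetneq W$ with the same support, to which Lemma~\ref{lem:visible}(3) applies.

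We now stratify an arbitrary $W$ by noetherian induction on its schematic closure. The case where $\Omega_W$ is locally free follows from the above. In general, the $W_r$ are the strata of a filtration by closed subsets, so it suffices to stratify each $W_r$. If its schematic closure is smaller than that of $W$, the induction hypothesis applies. If not, $W_r$ is an open subscheme of $W$, and $\Omega_{W_r}$ is locally free.
\end{proof}

\section{Convergence of versal families}\label{sec:conv}

We keep the notation of Section~\ref{sec:versal}. The purpose of this section is the following theorem.

\begin{thm}\label{thm:conv}
Let $F$ be an approximable stack with a deformation theory. In characteristic $p$, assume moreover that $\La$ is $F$-finite, that $F$ is truncated, and that $\overline F(R)\to\hat F(R)$ is fully faithful for all complete $R$. Then the minimal versal family at any $z\in F(\kappa)$ is convergent.
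\end{thm}

In the first two subsections we assume that $\kappa=\La$. Let $(R,\hxi)$ be a minimal versal family.

\subsection{Pinching}

\begin{lem}\label{lem:pinch}
Let $A$ be an analytic algebra with residue field $\La$, let $\gamma\colon R\to\hat A$ be a homomorphism, and let $N\ge2$. There are a minimal versal family $(R,\hxi')$, a family $(A,\xi)$, and a morphism $(R,\hxi')\to(A,\xi)^\wedge$ that is congruent to $\gamma$ modulo $\fm^N$.
\end{lem}

\begin{proof}
Apply (C4) to the equations defining $R$. We obtain $N'\ge N$ such that every homomorphism $R\to R/\fm^{N'}$ agrees modulo $\fm^N$ with an endomorphism of $R$. Using $\gamma$, form the fiber product
\[C=A\times_{A/\fm^{N'}}R/\fm^{N'}.\]
It is analytic by (A3). The map $\gamma$ and the projection define a homomorphism $R\to\hat C$, and hence a formal family over $\hat C$. Choose $\eta\in F_z(C)$ agreeing with it modulo $\fm^2$. By versality, there is a morphism $(R,\hxi)\to(C,\eta)^\wedge$ that agrees with the given homomorphism modulo $\fm^2$.

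Let $\gamma'\colon R\to\hat A$ and $g'\colon R\to R/\fm^{N'}$ be its components, so that $\gamma'\equiv\gamma g'$ modulo $\fm^{N'}$. Choose an endomorphism $g$ of $R$ congruent to $g'$ modulo $\fm^N$. It is the identity modulo $\fm^2$, hence an automorphism. Let $\xi$ be the image of $\eta$ in $F_z(A)$, and let $\hxi'=g_*\hxi$. Then $\gamma'g^{-1}$ is the required morphism.
\end{proof}

\subsection{Induction on the strata}
Write $R$ as a quotient of $\cP=\La[[x_1,\dots,x_n]]$ with $n$ minimal. Any two such presentations differ by an automorphism of $\cP$.

\begin{prop}\label{prop:induction}
If $\Spec R$ has a filtration as in Proposition~\ref{prop:strat}, then $(R,\hxi)$ is convergent.
\end{prop}

\begin{proof}
Call an ideal $J\subset\fm$ \emph{good} if some minimal versal family on $R$ has convergent restriction to $R/J$. The ideal $J_0=\fm$ is good. For $i\ge1$, let $J_i$ be the radical ideal of $Z_i$. We assume that $J=J_{i-1}$ is good, and prove that $J_i$ is good. This suffices, because $J_l$ is nilpotent and the square of a good ideal is good by Proposition~\ref{prop:thick}.

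Let $\fq_1,\dots,\fq_a$ be the minimal primes over $J_i$, with residue fields $K_1,\dots,K_a$. Each $\fq_j$ lies in a stratum contained in $Z_i$. Visibility, applied with $T=\La$, gives a test algebra $T_j$ and an open set $O_j\subset\Jet_{T_j}(\Spec R)$ such that
\begin{equation}\label{eq:O}
O_j\text{ maps into }Z_i,\qquad\text{and the map }\Spec K_j\to\Spec R\text{ lifts to }O_j.
\end{equation}

\emph{Step 1. We descend $R$ to an analytic ring completed along an ideal.} By Proposition~\ref{prop:thick}, there is a tower of surjections of analytic algebras $\cdots\to A_1\to A_0$ with compatible isomorphisms $\hat A_m\simeq R/J^{2^m}$. Put $P=\La\{x_1,\dots,x_n\}$. Lifting generators of the maximal ideal of $A_1$, we obtain compatible maps $P\to A_m$, which are surjective by (A2).

Let $\fa=\ker(P\to A_0)$, and let $Q$ be the $\fa$-adic completion of $P$. We have $A_m=A_{m+1}/\fa^{2^m}A_{m+1}$, since this holds after completion. Hence $B=\lim_mA_m$ is a quotient of $Q$, with $\hat B=R$ and $\fa R=J$. It is excellent and henselian by (C3). We use the resulting presentation $\cP=\hat Q\to R$.

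\emph{Step 2. The ring $R/J_i$ is the completion of an analytic algebra.} The Hasse derivatives preserve $P$, hence also $Q$. Therefore $\Jet_{T_j}(\Spec R)=\Spec(R\otimes_BD)$ for a finitely generated $B$-algebra $D$. Take a point of $O_j$ above $\fq_j$, and a generic point of the jet scheme specializing to it. By \eqref{eq:O}, this generic point also lies above $\fq_j$.

Let $\mathfrak d\subset D$ and $\fb\subset B$ be its images. It is a minimal prime of the fiber $R\otimes_B\kappa(\mathfrak d)$. This fiber is flat over $R\otimes_B\kappa(\fb)$, and $\fb R$ is prime by (C2). It follows that $\fq_j=\fb R$. By flatness, the intersection $J_i$ of the $\fq_j$ is extended from $B$.

So $R/J_i=\cP/I\cP$ for an ideal $I\subset Q$, and its spectrum is smooth away from $V(\fa)$. Proposition~\ref{prop:det} now gives an analytic algebra $A$ with $R/J_i\simeq\hat A$.

\emph{Step 3. The ideal $J_i$ is good.} By (C2), each $R/\fq_j$ is the completion of a quotient $A^{(j)}$ of $A$. Consider the jet in $O_j(K_j)$ given by \eqref{eq:O}. Multiplying the variables of $T_j$ by a scalar $c$ moves it along an affine line in the jet scheme, without changing the center. It stays in $O_j$ for all but finitely many $c\in K_j$. Infinitely many $c\in R/\fq_j$ clear its denominators. We thus obtain a lift
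\[\gamma_j\colon R\to(R/\fq_j)\otimes T_j\]
of the projection, whose associated $K_j$-point lies in $O_j$.

Define the analytic algebra
\[A^+=A\oplus\bigoplus_jA^{(j)}\otimes(T_j)_+,\]
where the summands with different indices $j$ multiply to zero. The projection $R\to\hat A$ and the $\gamma_j$ give a homomorphism $\gamma\colon R\to\hat A^+$. By Lemma~\ref{lem:pinch}, there is a morphism $\gamma'\colon(R,\hxi')\to(A^+,\xi^+)^\wedge$ with $\hxi'$ minimal versal and $\gamma'\equiv\gamma$ modulo $\fm^N$, where $N$ is as large as we like.

Choose a principal open set $\{\theta_j\ne0\}\subset O_j$ containing the $K_j$-point $\gamma_j$. Then $\theta_j(\gamma_j)$ is a nonzero element of $R/\fq_j$. For large $N$, the component $\gamma'_j$ of $\gamma'$ therefore satisfies $\theta_j(\gamma'_j)\neq0$. By \eqref{eq:O}, its center $R\to R/\fq_j$ kills $J_i$.

Since $\hat A$ embeds in $\prod_jR/\fq_j$, the composite $R\xrightarrow{\gamma'}\hat A^+\to\hat A$ kills $J_i$. It is congruent to the projection modulo $\fm^2$. The induced map $R/J_i\to\hat A\simeq R/J_i$ is thus surjective, hence bijective. So $(R/J_i,\hxi')$ is the completion of the restriction of $\xi^+$ to $A$.
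\end{proof}

\subsection{Inseparable descent}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
In characteristic zero, $\La$ is algebraically closed, and Propositions \ref{prop:strat} and \ref{prop:induction} give the result. Suppose that the characteristic is $p$.

We first note that, when $\kappa=\La$, minimal versal families commute with finite extensions $\La'/\La$. Let $z'$ be the image of $z$, and let $C$ be an artinian $\La'$-algebra with residue field $\La'$. Put $C^\circ=C\times_{\La'}\La$. Then $F_{z'}(C)\simeq F_z(C^\circ)$ by Lemma~\ref{lem:ext}(2), and $\Hom_{\La'}(R\otimes\La',C)=\Hom_\La(R,C^\circ)$. So versality and bijectivity on tangent spaces are preserved.

Now let $\kappa$ be arbitrary. We apply this remark and the two propositions over the field $\kappa$. We obtain a finite extension $\La'\supset\kappa$ and a family $(A',\xi')$ of analytic $\La'$-algebras whose completion is versal at $z'\in F(\La')$.

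Put $E_j=\La'^{\otimes_\La(j+1)}$, a finite local $\La$-algebra, and define a functor on analytic $\La$-algebras by
\[G(B)=\Tot F(B\otimes_\La E_\bullet).\]
The natural map $F_z(C)\to G_z(C)$ is an equivalence for artinian $C$. Indeed, let $C'\to C$ be a square-zero extension with kernel $M$, and let $\eta\in F(C)$. By \eqref{eq:obs}, the prolongations of $\eta$ in $F(C')$ are the null-homotopies of a map $\eta^*\bL_F\to M[1]$. Its prolongations in $G(C')$ are the null-homotopies of the composite with $M[1]\to\Tot(M\otimes E_\bullet)[1]$. This last map is an equivalence, and the assertion follows by induction on the length.

Hence the minimal versal family $(R,\hxi)$ of $F$ over $\La$ is also versal for $G$. As $F$ is truncated, the totalization commutes with filtered colimits. By (A4),
\[\overline G(R)\simeq\Tot\overline F(R\otimes E_\bullet),\qquad\hat G(R)\simeq\Tot\hat F(R\otimes E_\bullet).\]
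By full faithfulness, a point of $\hat G(R)$ comes from $\overline G(R)$ as soon as its image in $\hat F(R\otimes\La')$ comes from $\overline F(R\otimes\La')$. This is true for $\hxi$: by versality over $\La'$, its image is induced from $\xi'$ by a homomorphism $A'\to R\otimes\La'$.

Lemma~\ref{lem:recog}(1), applied to $G$, shows that $R$ is the completion of an analytic $\La$-algebra. Lemma~\ref{lem:recog}(2), applied to $F$, then shows that $(R,\hxi)$ is convergent.
\end{proof}

\section{The representability theorem}\label{sec:rep}

We can now prove the positive assertions of Theorem~\ref{thm:intro}, whose numbering of conditions we keep.

\begin{thm}\label{thm:main}
We have $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $k$ has characteristic zero or is $F$-finite, then $(3)\Rightarrow(1)$. A derived analytic stack whose truncation is $n$-truncated is $(n+1)$-geometric.
\end{thm}

\subsection{Properties of derived analytic stacks}

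\begin{lem}\label{lem:integ}
\begin{enumerate}
\item Representable stacks are integrable, and so are finite limits of integrable stacks.
\item If $U\times_FV$ is integrable for all $U,V\in\Afd$ over $F$, then $\overline F(R)\to\hat F(R)$ is fully faithful.
\item Derived analytic stacks are integrable.
\item Integrable stacks are approximable, and even admit approximation modulo every $\fm^N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may consider $Y=V(g)$ in a polydisk. A point of $\hat Y(R)$ is determined by its coordinates $y_i\in R$. These lie in an analytic subalgebra $B$, and define a map from its germ to the polydisk. The elements $g(y)\in B$ vanish in every $R/\fm^j$, so they are zero. Thus $\overline Y(R)=\hat Y(R)$. The second assertion holds because limits and filtered colimits commute with finite limits.

(2) Two points of $\overline F(R)$ come from points $u\in\overline U(R)$ and $v\in\overline V(R)$, for some $U,V$. The space of paths between them is the fiber of $\overline{U\times_FV}(R)\to\overline U(R)\times\overline V(R)$ over $(u,v)$. The same description holds in $\hat F(R)$.

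(3) By induction on the geometric level and (2), the map $\overline F(R)\to\hat F(R)$ is fully faithful. Given $\hxi\in\hat F(R)$, its restriction to $R/\fm$ lifts to a chart $U\to F$ of an atlas, since points lift along \'etale coverings. Smooth morphisms have the infinitesimal lifting property \cite[\S7.1]{PY}. So $\hxi$ lifts to $\hat U(R)=\overline U(R)$.

(4) Let $\hxi\in\hat F(\hat A)$. It comes from $\eta\in F(B)$ for an analytic algebra $B$ with $A\subset B\subset\hat A$. Let $A'$ be the quotient of $B$ given by Lemma~\ref{lem:CdJ}, with $N\ge2$. The map $A\to A'$ is bijective modulo $\fm^N$, and the two rings have the same Hilbert function. So it is bijective on completions, and hence bijective by (A2). The restriction of $\eta$ to $A'\simeq A$ agrees with $\hxi$ modulo $\fm^N$.
\end{proof}

A derived analytic stack has a deformation theory by \cite[Theorem 7.1]{PY}. It is truncated, by induction on the geometric level using the diagonal. So Lemma~\ref{lem:integ} proves $(1)\Rightarrow(2)\Rightarrow(3)$.

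\subsection{Constructing atlases}
The next statement is openness of versality. Mikami's criterion \cite{Mik} uses smooth bases through non-classical points in a similar way.

\begin{prop}\label{prop:atlas}
Let $G$ be a stack with a deformation theory such that $U\times_GV$ is $n$-geometric for all $U,V\in\Afd$ over $G$. Suppose that, over every base provided by Lemma~\ref{lem:germs}(3), every $z\in G(\kappa)$ has a convergent versal family. Then $G$ is $(n+1)$-geometric.
\end{prop}

\begin{proof}
The diagonal of $\tr G$ is $n$-representable. By \cite[Theorem 7.1]{PY}, it suffices to find a smooth atlas of $\tr G$.

Represent a convergent versal family at $z$ by $U_z\to G\times S$, with $S$ smooth. By \eqref{eq:vanish}, the minimal complex representing the stalk of $\bL_{U_z/G\times S}$ is zero in degree $1$. We spread out its terms of degree at most $2$. After shrinking $U_z$, the derived fibers of $\bL_{U_z/G\times S}$ at all classical points then have no homology in degree $1$. By \eqref{eq:obs}, the map $U_z\to G\times S$ has the lifting property for closed immersions of underived artinian spaces. So does $U_z\to G$, because $S$ is smooth.

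Let $X\in\Afd$ map to $G$, and let $Y$ be the truncation of a chart of $U_z\times_GX$. Then $Y\to X$ has the same lifting property, so it is smooth (see \cite[\S1]{Mik} for the rigid case of this classical criterion). Thus $U_z\to\tr G$ is smooth.

It remains to show that these maps cover. Let $x$ be a point of $X$. Choose a base for $(X,x)$ by Lemma~\ref{lem:germs}(3), and let $z\in G(\kappa)$ be the restriction of $X\to G$ to the residue field of $\cO_{X,x}$. The resulting point of $(U_z\times_GX)(\kappa)$ lifts to some chart $Y$. Near this lift, $Y\to X$ factors through an \'etale map to $X\times\bA^d$. Lifting the $d$ coordinates from $\kappa$ to $\cO_{X,x}$, we obtain a section of $Y\to X$ over a neighborhood of $x$. Hence $X\to G$ lifts to $U_z$ on this neighborhood. Such neighborhoods form a covering of $X$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Assume (2), or assume (3) with $k$ of characteristic zero or $F$-finite. Every $G\in\cI(F)$ is truncated and has a deformation theory, as these properties are stable under fiber products. Under (2), every such $G$ is also integrable.

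We prove by induction on $n\ge-2$ that $G\in\cI(F)$ is $(n+1)$-geometric if $\tr G$ has an $n$-truncated morphism to some $W\in\Afd$. Taking $G=F$ and $W$ a point then proves the theorem.

For $n=-2$ we have $\tr G\simeq W$, and \cite[Theorem 7.1]{PY} applies. Let $n\ge-1$. The morphism $\tr(U\times_GV)\to\tr(U\times_WV)$ is $(n-1)$-truncated, so $U\times_GV$ is $n$-geometric by induction. By Lemma~\ref{lem:integ}, the maps $\overline G(R)\to\hat G(R)$ are fully faithful. The minimal versal families of $G$ are therefore convergent, by Lemma~\ref{lem:recog}(1) under (2), and by Theorem~\ref{thm:conv} under (3). Proposition~\ref{prop:atlas} completes the induction.
\end{proof}

\subsection{Counterexamples}

\begin{prop}\label{prop:counter}
Suppose that $k$ has characteristic $p$ and $[k:k^p]=\infty$. Then there is a stack satisfying $(3)$ but not $(1)$.
\end{prop}

\begin{proof}
Take $a_1,a_2,\ldots\in k$ as in Lemma~\ref{lem:der}, and put
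\[f=v^p-\sum_{i\ge1}a_iu^{pi},\qquad R=k[[u,v]]/(f).\]
Let $F(X)$ be the space of maps of simplicial commutative $k$-algebras $R\to\Gamma(X,\cO_X^{\rm alg})$ that send $u$ and $v$ to nilpotent elements of $\pi_0$. This is a stack compatible with Postnikov towers, because $\bA^1$ is one, and $\tr F$ is $0$-truncated. Its cotangent complex at $X$ is the pullback of the algebraic cotangent complex of $R/k$. This pullback is perfect. Indeed, $R$ is a hypersurface in $k[[u,v]]$, and the cotangent complex of $k[u,v]\to k[[u,v]]$ vanishes modulo every power of $(u,v)$.

Take the base $\Sp k$, with field $\La$. The tautological point of $\hat F(\La[[u,v]]/(f))$ does not come from an analytic subalgebra, since $u$ is not nilpotent. So $F$ is not integrable, and does not satisfy (1).

Every map from an underived affinoid to $F$ factors through some $Y_N=\Sp(R/\fm^N)\subset\tr F$. Hence all members of $\cI(F)$ other than $F$ have affinoid truncation, and are approximable. To show that $F$ is approximable, it suffices to show that every formal family factors through some $Y_N$. So let $A=\cO_{X,x}$, and let $u,v\in\fm\hat A$ satisfy $f(u,v)=0$. We must prove that $u$ is nilpotent; then so is $v$.

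Write $X=V(g_1,\dots,g_r)\subset\bD^n$ and $P=\cO_{\bD^n,x}$. Lifting $u,v$ to $\hat P$, we have $f(u,v)=\sum_lh_lg_l$ with $h_l\in\hat P$. Modulo $\fm^j$, this relation is expressed by an identity between finitely many functions on a neighborhood $V_j$. In it, the error term is a sum of products of $j$ functions vanishing at $x$. We can write $\cO(V_j)=k\langle T,Y\rangle/(H)$ with $\partial H/\partial Y$ an invertible square matrix \cite[1.7.1]{Hub}.

All these data, for all $j$, involve countably many elements of $k$. Choose a field $k_1$ containing them, with derivations $\partial_i$, as in Lemma~\ref{lem:der}. Let $\partial_i$ act on $k_1\langle T\rangle$ through the coefficients. It extends to $k_1\langle T,Y\rangle/(H)$, because $\partial H/\partial Y$ is invertible. Applying $\partial_i$ to the identities and letting $j$ tend to infinity gives
\begin{equation}\label{eq:growth}
(\partial_ia_i)\,u^{pi}+\sum_lh_l\,\partial_ig_l=0\quad\text{in $\hat A$, for all }i\ge1.
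\end{equation}

Suppose that $u$ is not nilpotent. Then the quotient of $\cO(X)[u^{\pm1},h_1,\dots,h_r]$ by the relations \eqref{eq:growth} is nonzero. Since $\cO(X)$ is Jacobson, this quotient has a point with values in a finite extension of $k$. At this point $|\partial_ig_l|\le2\|g_l\|$ for all $i$, where $\|\cdot\|$ is the Gauss norm. So \eqref{eq:growth} shows that $i^i|u|^{pi}$ is bounded, which is impossible for $u\ne0$.
\end{proof}

\begin{rem}
Each of the following stacks is truncated and has a deformation theory. None satisfies (3), so none is a derived analytic stack.

(a) \emph{The isomorphism stacks are needed.} The stack $X\mapsto\bA^1(X_{\rm red})$ is approximable. One of its isomorphism stacks is the formal disk, which is not approximable.

(b) \emph{Irreducible germs do not suffice.} Let $Y=\{uv=0\}$, and consider the substack of maps to $Y$ that locally send the underlying space into one of the two axes. It agrees with $Y$ on irreducible germs, and its isomorphism stacks are representable. The formal identity of the germ $(Y,0)$ has no approximation in it.

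(c) \emph{Classical points do not suffice} (compare \cite{Mik}). Consider the substack of maps to $\bD^2$ that avoid the adic points at which $v\neq0$ and whose first coordinate is the Gauss point. It agrees with $\bD^2$ on germs at classical points, and its isomorphism stacks are representable. The formal identity at the Gauss point of the axis $v=0$ has no approximation in it, because an approximation would be \'etale and so would have open image.
\end{rem}

\section{Appendices}

\subsection{Finite determinacy}
The following is a variant of the algebraization theorem of Elkik \cite{Elk}. We prove it by Newton's method.

\begin{prop}\label{prop:det}
Let $\fa$ be a proper ideal of $P=\La\{x\}$, and let $Q\subset\cP=\La[[x]]$ be the $\fa$-adic completion of $P$. Let $I\subset Q$ be a proper ideal such that $V(I\cP)\setminus V(\fa\cP)$ is smooth. Then $\cP/I\cP$ is isomorphic to the completion of an analytic $\La$-algebra.
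\end{prop}

\begin{proof}
Let $f$ be a row vector of generators of $I$, and let $r$ be a matrix whose columns generate the relations of $f$. They also generate the relations over $\cP$. By (C1), for every $N$ there is a pair $(f',r')$ over $P$ with
\begin{equation}\label{eq:close}
f'r'=0,\qquad(f',r')\equiv(f,r)\bmod\fa^N.
\end{equation}
We show that, for large $N$, every pair over $\cP$ satisfying \eqref{eq:close} has $\cP/(f')\simeq\cP/(f)$.

For a vector field $v=\sum v_i\partial_i$ and square matrices $G,H$, put
\[\Phi(v,G,H)=\bigl(v(f)+fG,\ v(r)-Gr+rH\bigr),\qquad\Psi(u,\rho)=ur+f\rho.\]
These are maps of finite free $\cP$-modules, and $\Psi\Phi=0$.

This complex is exact at every prime not containing $\fa$. Indeed, if $\Psi(u,\rho)=0$, then $f_i\mapsto u_i$ defines a homomorphism $I\cP\to\cP/I\cP$. By smoothness, it is locally induced by a vector field, so $u=v(f)+fG$. Subtracting $\Phi(v,G,0)$, we may assume that $u=0$. Then $f\rho=0$, and $\rho=rH$ for some $H$.

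So the homology is killed by a power of $\fa$. We apply the Artin--Rees lemma to the image and the kernel of $\Psi$, and obtain $c\ge1$ with the following property for all $N\ge c$. If $e\equiv0\bmod\fa^N$ and $\Psi(e)\equiv0\bmod\fa^{2N}$, then
\[e\equiv\Phi(v,G,H)\bmod\fa^{2N-c}\quad\text{for some }(v,G,H)\equiv0\bmod\fa^{N-c}.\]

Let $N>2c$. This property applies to $e=(f'-f,r'-r)$, since $\Psi(e)=-(f'-f)(r'-r)$. Let $\sigma$ be the automorphism $x_i\mapsto x_i-v_i$ of $\cP$, and put
\[f''=\sigma(f')(1+G)^{-1},\qquad r''=(1+G)\,\sigma(r')\,(1+H)^{-1}.\]
By Taylor's formula, $(f'',r'')$ satisfies \eqref{eq:close} with $N$ replaced by $2N-2c>N$. We iterate. The composites of the automorphisms and the products of the matrices converge $\fm$-adically. In the limit, an automorphism of $\cP$ carries the ideal $(f')$ to $(f)$.
\end{proof}

\subsection{Derivations of non-archimedean fields}
The construction below is a form of Kiehl's topological $p$-bases \cite{Kie}.

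\begin{lem}\label{lem:der}
Suppose that $[k:k^p]=\infty$. There are $a_1,a_2,\ldots\in k$ with the following property. Every countable subset of $k$ lies in a closed subfield $k_1\supset k^p(a_1,a_2,\dots)$ that has derivations $\partial_i$ of norm at most $2$, with $\partial_ia_j=0$ for $j\ne i$ and $|\partial_ia_i|\ge i^i$.
\end{lem}

\begin{proof}
Let $L\supset k^p$ be a closed subfield, $b\in k\setminus L$, and $0<\theta<1$. Translating $b$ by an element of $L$, we may assume that $\operatorname{dist}(b,L)\ge\theta|b|$. Let $\alpha$ be algebraic of degree less than $p$ over $L$. Its conjugates are all at the same distance from $b$, and their mean lies in $L$. So $|b-\alpha|\ge\theta\max(|b|,|\alpha|)$. Factoring polynomials of degree less than $p$, we get
\[\Bigl|\sum_{j<p}c_jb^j\Bigr|\ge\theta^{p-1}\max_j|c_jb^j|\qquad(c_j\in L).\]
Hence a bounded $k^p$-linear derivation of $L$ extends to $L(b)$ by $\partial b=0$, and its norm grows by a factor of at most $\theta^{1-p}$. Letting $\theta$ tend quickly to $1$, we can adjoin countably many elements and pass to the closure, while at most doubling the norm.

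Starting from $k^p$, choose $b_1,b_2,\dots$ successively in this way. The derivations $d/db_i$ extend to bounded derivations of the closure of $k^p(b_1,b_2,\dots)$ that kill $b_j$ for $j\ne i$. Rescale them by nonzero elements of $k^p$ to get derivations $\partial_i$ of norm at most $1$. Choose $a_i\in k^pb_i$ with $|\partial_ia_i|\ge i^i$. Finally, extend the $\partial_i$ over the given countable set, as above.
\end{proof}

\end{document}
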